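\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\Q{\mathbb{Q}}
\def\A{\mathbb{A}}
\def\ve{\varepsilon}
\def\re{\mathrm{Re}\,}
\def\im{\mathrm{Im}\,}
\def\id{\mathrm{id}}
\def\supp{\mathrm{supp}\,}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Bounded solutions at resonance]{Landesman--Lazer conditions and bounded solutions of non-periodically forced equations at resonance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the equation $\ell(D)y+g(y)=p(t)$, where $g$ has finite limits at $\pm\infty$, the forcing $p$ is merely bounded, and the polynomial $\ell$ has roots $\pm i\omega$ of arbitrary multiplicity on the imaginary axis. We give a geometric condition which guarantees a solution bounded on the whole line. It extends the Ortega--Tineo theorem to multiple and to nonzero imaginary roots. Its constant can be smaller than the Lazer--Leach constant, and we prove that it is optimal for simple roots with $\re\ell'(i\omega)\ne0$. For the undamped oscillators, where this constant vanishes, we construct a smooth $g$ and an arbitrarily small $p$ for which every solution is unbounded. Thus the Landesman--Lazer theorem for bounded solutions is false without friction.
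\end{abstract}

\maketitle

\section{Introduction}

We consider the {\em forced equation}
\begin{equation}\label{eq}
\ell(D)y+g(y)=p(t),\qquad t\in\R,
\end{equation}
where $D=d/dt$, $\ell$ is a real polynomial of degree $n\ge1$, $p:\R\to\R$ is bounded and continuous, and $g:\R\to\R$ is continuous with finite limits $g_\pm:=g(\pm\infty)$. We ask whether \eqref{eq} has a solution bounded on $\R$. If $\ell$ has no root on the imaginary axis, such a solution always exists (see \cite{OT}). Here the equation is at {\em resonance}: \\[4pt]
\noindent\makebox[9mm][l]{$(A)$}\parbox[t]{115mm}{there is $\omega\ge0$ such that the roots of $\ell$ on the imaginary axis are exactly $\pm i\omega$. Their multiplicity is denoted by $m$.}\\[6pt]
The strengths of the nonlinearity and of the forcing at the frequency $\omega$ are measured by
$$\kappa:=\frac{g_+-g_-}{2}\ \text{ if }\ \omega=0,\qquad \kappa:=\frac{g_+-g_-}{\pi}\ \text{ if }\ \omega>0,$$
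$$\rho(p):=\limsup_{T\to+\infty}\,\sup_{t\in\R}\left|\frac1T\int_t^{t+T}\Big(p(s)-\frac{g_++g_-}2\Big)e^{-i\omega s}\,ds\right|.$$
The inequality
\begin{equation}\label{LL}
\rho(p)<|\kappa|
\end{equation}
is the {\em Landesman--Lazer condition} \cite{LL} when $\omega=0$ and the {\em Lazer--Leach condition} \cite{LLe} when $\omega>0$. Both are classical sufficient conditions for periodic solutions of resonant periodic problems.

Much less is known when $p$ is not periodic. For $\ddot y+c\dot y+g(y)=p(t)$ with $c>0$, the Landesman--Lazer condition gives a bounded solution. This was proved by Ahmad \cite{Ah} when $p$ has a mean value and by Ortega \cite{Or} in general. Ortega and Tineo \cite{OT} extended the result to equations of any order with $\omega=0$ and $m=1$; see also the survey \cite{Ma}. For the frictionless equation
\begin{equation}\label{nofr}
\ddot y+g(y)=p(t),
\end{equation}
Mawhin and Ward \cite{MW} treated the case $\kappa<0$. The case $\kappa>0$ of a restoring force remained open. Soave and Verzini \cite{SV} obtained bounded solutions in this case under further hypotheses: $g$ is strictly increasing with one inflection point, and $p$ has a mean value. Variational existence results for sublinear and superlinear undamped oscillators can be found in \cite{OV}, \cite{TV}.

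The problem addressed here is whether \eqref{LL} is sufficient beyond the case of a simple zero root, and what should replace it if it is not. To our knowledge this has not been decided even for \eqref{nofr}. Put
$$\beta:=\frac{\ell^{(m)}(i\omega)}{m!},\qquad \Sigma:=\{-\beta(i\xi)^m \ | \ \xi\in\R\}\subset\C .$$
The set $\Sigma$ is a line if $m$ is odd and a half-line if $m$ is even. We introduce the {\em geometric condition}
\begin{equation*}
\rho(p)<d:=\mathrm{dist}\,(\kappa,\Sigma).\leqno{(G)}
\end{equation*}
It arises from \eqref{LL} on replacing the distance to the origin by the distance to $\Sigma$. We show that $(G)$ always gives a bounded solution. For $\omega=0$ it coincides with \eqref{LL}, unless $m$ is even and $\kappa\in\Sigma$. For $\omega>0$ it can be strictly stronger than \eqref{LL}, and we show that the loss is real. Finally, $d=0$ for \eqref{nofr} with $\kappa>0$, and in this case we prove that {\em the Landesman--Lazer condition does not imply the existence of a bounded solution}, even for smooth $g$ and arbitrarily small $p$.

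The existence proof follows the scheme used by Kokocki \cite{Ko} for the strongly damped wave equation at resonance. In that scheme the hyperbolic component of a bounded orbit is estimated by an exponential dichotomy. The resonant component is confined by a quadratic guiding function, whose monotonicity comes from a geometric condition. Both estimates are uniform along a homotopy to a model equation. In \cite{Ko} the resonant eigenvalue is semisimple and the guiding function is $\|c\lambda u+\dot u\|^2$. Here the resonant component is an oscillating Jordan block, and we find the guiding function after a rescaling, by separating $\kappa$ from $\Sigma$. As \eqref{eq} is not autonomous, the Conley index is replaced by the degree of periodic truncations, a standard device in this subject (see \cite{Ma}).

The counterexample for \eqref{nofr} needs other tools. The idea of producing unbounded motions by small changes of the force near turning points goes back to Littlewood \cite{Li}. We prescribe periods by Abel inversion, as in the theory of isochronous potentials \cite{Ur}. We then steer all solutions at once by Lie brackets, as in ensemble control \cite{LK} and in the control of diffeomorphisms \cite{AC}.

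The paper is organized as follows. Section 2 separates the resonant part of a solution from the hyperbolic one. In Section 3 we prove the existence result, Theorem \ref{th-ex}. Section 4 contains Theorem \ref{th-opt} on the optimality of $d$. Section 5 is devoted to Theorem \ref{th-no}, which provides undamped oscillators without bounded solutions. In Section 6 we draw the consequences for the Landesman--Lazer and Lazer--Leach conditions and say which cases remain undecided. \\[5pt]
\noindent{\bf Notation and terminology.} A {\em bounded solution} is a solution in $W^{n,\infty}(\R)$. We use the Landau--Kolmogorov inequality
\begin{equation}\label{LK}
\|u^{(j)}\|_\infty\le C\|u\|_\infty^{1-j/k}\|u^{(k)}\|_\infty^{j/k},\qquad 0\le j\le k,
\end{equation}
which holds on $\R$ and on half-lines. We write $\Pi\zeta:=\zeta$ if $\omega=0$ and $\Pi\zeta:=2\re\zeta$ if $\omega>0$. A function is {\em nowhere analytic} on an interval if it is not real analytic on any open subinterval.

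\section{Spectral decomposition}

Assume $(A)$ and put $\ell_0(\lambda):=\ell(\lambda)/(\lambda-i\omega)^m$, so that $\ell_0(i\omega)=\beta$.

\begin{proposition}\label{pr-dec}
There are constants $C$ and $b_0,\dots,b_{m-1}$, with $b_0=1/\beta$, having the following property. If $y\in W^{n,\infty}(\R)$ is real and $h:=\ell(D)y$, then $z:=e^{-i\omega t}\ell_0(D)y$ belongs to $W^{m,\infty}(\R)$ and
\begin{equation}\label{dec}
z^{(m)}=e^{-i\omega t}h,\qquad \Big\|y-\Pi\Big(e^{i\omega t}\sum_{j<m}b_jz^{(j)}\Big)\Big\|_\infty\le C\|h\|_\infty .
\end{equation}
\end{proposition}
\noindent\textbf{Proof.} The first identity is immediate. Let $\ell_1$ be the factor of $\ell$ which contains the roots off the imaginary axis. The function $1/\ell$ is the sum of its principal part $\sum_{j<m}b_j(\lambda-i\omega)^{j-m}$ at $i\omega$, of the conjugate principal part at $-i\omega$ if $\omega>0$, and of a fraction $r/\ell_1$ with $\deg r<\deg\ell_1$. Multiply this decomposition by $\ell$ and apply it to $y$. We find that the difference in \eqref{dec} is the bounded function $y_1:=(r\ell/\ell_1)(D)y$, which satisfies $\ell_1(D)y_1=r(D)h$ in the sense of distributions. The function $r(i\xi)/\ell_1(i\xi)$ is the Fourier transform of an exponentially decaying kernel $k$. Thus $y_1-k*h$ is a bounded solution of $\ell_1(D)w=0$. It vanishes, and $\|y_1\|_\infty\le\|k\|_{L^1}\|h\|_\infty$. \hfill$\square$

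\section{Existence of bounded solutions}

\begin{theorem}\label{th-ex}
If $(A)$ and $(G)$ hold, then equation \eqref{eq} has a bounded solution.
\end{theorem}

\subsection{Preparation for the proof of Theorem \ref{th-ex}}

Subtracting a constant from $g$ and $p$, we assume that $g_-=-g_+$. We fix $\rho'\in(\rho(p),d)$. The first lemma provides the guiding function.

\begin{lemma}\label{le-guide}
Let $u\in W^{m,\infty}(\R,\C)$ satisfy $|\beta u^{(m)}+\kappa u/|u||\le\rho'$ almost everywhere on $\{u\ne0\}$. Then $u=0$.
\end{lemma}
\noindent\textbf{Proof.} Since $\Sigma$ is a closed convex cone, there is $\nu\in\C$ with $|\nu|=1$ such that $\re(\nu\kappa)=d$ and $\re(\nu\sigma)\le0$ for $\sigma\in\Sigma$. Hence
$$\re(\nu\beta\,\bar u u^{(m)})\le-(d-\rho')|u|\quad\text{a.e. on }\R .$$
If $m=2k$, then $(-1)^k\re(\nu\beta)\ge0$, and $\bar uu^{(m)}$ differs from $(-1)^k|u^{(k)}|^2$ by the derivative of a quadratic expression in $u,\dots,u^{(m-1)}$. If $m=2k+1$, then $\nu\beta$ is real, and $\re(\bar uu^{(m)})$ is itself such a derivative. In both cases we obtain a real quadratic form $V$ in $u,\dots,u^{(m-1)}$ with
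$$\dot V\le-(d-\rho')|u| .$$
As $V$ is bounded, $u$ is integrable. Being Lipschitz, $u$ tends to zero at $\pm\infty$. By \eqref{LK} so does $V$, and integration over $\R$ gives $u=0$. \hfill$\square$ \\

For $s\in[0,1]$ put $g^s:=sg+(1-s)g_+\tanh$. Then $g^s(y)\to\pm g_+$ as $y\to\pm\infty$, uniformly in $s$. For $M>0$, let $\mathcal F_M$ be the set of real $q\in L^\infty(\R)$ such that $\|q\|_\infty\le M$ and
$$\Big|\int_Jq(t)e^{-i\omega t}\,dt\Big|\le\rho'|J|+M\quad\text{for every bounded interval }J .$$

\begin{lemma}\label{le-bound}
For each $M$ there is $R$ such that $\|y\|_{W^{n,\infty}}\le R$ for every bounded solution of
\begin{equation}\label{hom}
\ell(D)y+g^s(y)=q(t),\qquad s\in[0,1],\ q\in\mathcal F_M .
\end{equation}
\end{lemma}
\noindent\textbf{Proof.} The functions $\ell(D)y$ are uniformly bounded, so by \eqref{LK} it suffices to bound $\|y\|_\infty$. Suppose that $\|y_k\|_\infty\to\infty$ for solutions corresponding to $s_k$, $q_k$, and let $z_k$ be given by Proposition \ref{pr-dec}. By \eqref{dec} and \eqref{LK} we have $R_k:=\|z_k\|_\infty\to\infty$. Choose $t_k$ with $|z_k(t_k)|\ge R_k/2$ and put
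$$t=t_k+R_k^{1/m}\tau,\qquad u_k(\tau):=\frac{z_k(t)}{\beta R_k}.$$
Then
\begin{equation}\label{resc}
\beta u_k^{(m)}(\tau)=e^{-i\omega t}q_k(t)-e^{-i\omega t}g^{s_k}(y_k(t)).
\end{equation}
Thus $(u_k)$ is bounded in $W^{m,\infty}(\R)$. Along a subsequence it converges locally uniformly to some $u\in W^{m,\infty}(\R)$ with $u(0)\neq0$, and both terms on the right of \eqref{resc} converge weakly$^*$ as functions of $\tau$. The limit of the first term has modulus at most $\rho'$, by the definition of $\mathcal F_M$.

For $1\le j<m$ we have $z_k^{(j)}/R_k=O(R_k^{-j/m})$. Therefore \eqref{dec} gives
$$y_k(t)/R_k=\Pi(e^{i\omega t}u(\tau))+o(1),$$
locally uniformly in $\tau$. Consider a compact interval on which $u=|u|e^{i\alpha}\ne0$. If $\omega=0$, then $u$ is real and $g^{s_k}(y_k)\to\kappa u/|u|$ on this interval. If $\omega>0$, then $g^{s_k}(y_k)-g_+\mathrm{sgn}\cos(\omega t+\alpha(\tau))$ tends to zero in measure. Averaging over the rapid phase $\omega t$, we see that $e^{-i\omega t}g^{s_k}(y_k)$ converges weakly to $2g_+e^{i\alpha}/\pi=\kappa u/|u|$. In both cases $u$ satisfies the hypothesis of Lemma \ref{le-guide}, which contradicts $u(0)\ne0$. \hfill$\square$

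\subsection{Proof of Theorem \ref{th-ex}}
\textbf{Step 1.} Let $p_L$ be the $2L$-periodic extension of $p|_{[-L,L)}$, where $L\in(\pi/\omega)\mathbb N$ if $\omega>0$. Take $\rho''\in(\rho(p),\rho')$. There is $C$ such that $|\int_Jpe^{-i\omega t}dt|\le\rho''|J|+C$ for all bounded intervals $J$. The odd multiples of $L$ cut $J$ into at most $2+|J|/(2L)$ pieces. Hence there is $M$ such that $sp_L\in\mathcal F_M$ for all $s\in[0,1]$ and all large $L$. Let $R$ be the corresponding constant from Lemma \ref{le-bound}. \\[5pt]
\textbf{Step 2.} Choose $\mu\in\R$ with $\ell(i\xi)+\mu\ne0$ for $\xi\in(\pi/L)\mathbb Z$. On the space of continuous $2L$-periodic functions consider the compact homotopy
$$\Psi^s(y):=(\ell(D)+\mu)^{-1}\big(\mu y+sp_L-g^s(y)\big).$$
Its fixed points solve \eqref{hom} with $q=sp_L$, so they lie inside the ball of radius $R+1$. The map $\Psi^0$ is odd. By Borsuk's theorem, the Leray--Schauder degree of $\id-\Psi^0$ on this ball is odd. Consequently $\Psi^1$ has a fixed point $y_L$. \\[5pt]
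\textbf{Step 3.} The functions $y_L$ are bounded by $R$ in $W^{n,\infty}(\R)$ and solve \eqref{eq} on $(-L,L)$. By the Arzel\`a--Ascoli theorem, a subsequence converges in $C^{n-1}_{loc}(\R)$ to a bounded solution of \eqref{eq}. \hfill$\square$

\section{Optimality of the geometric condition}

If $\omega>0$ and $m=1$, then $\Sigma=i\beta\R$ and $d=|\kappa|\,|\re\beta|/|\beta|$.

\begin{theorem}\label{th-opt}
Assume $(A)$ with $\omega>0$, $m=1$ and $\re\beta\ne0$. Let $\kappa\ne0$ and $\rho_1>d$. Then there are a smooth monotone $g$ with $g_\pm=\pm\pi\kappa/2$ and a smooth bounded $p$ with $\rho(p)<\rho_1$ such that \eqref{eq} has no bounded solution.
\end{theorem}
\noindent\textbf{Proof.} Multiplying the equation by $-1$ if necessary, we assume $\kappa>0$. Reversing time replaces $\beta$ by $-\bar\beta$, so we also assume $\re\beta>0$. Take $g(y):=(\pi\kappa/2)\tanh(\ve y)$ with $\ve>0$ small, and put $k:=g'(0)$. Then $0<g'\le k$ and $g(y)^2\le k\,yg(y)$. \\[5pt]
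\textbf{Step 1.} We describe the solutions of $\ell(D)y+g(y)=0$ in $W^{n,\infty}(-\infty,0)$, using a Lyapunov function of Lur'e--Popov type. The spectral decomposition gives linear coordinates $(z,x)\in\C\times\R^{n-2}$ in which
$$\dot z=i\omega z-g(y)/\beta,\qquad \dot x=Bx-g(y)b,\qquad y=2\re z+\langle e,x\rangle,$$
where $B$ has no eigenvalue on the imaginary axis. Write $1/\beta=a_1+ia_2$, so that $a_1>0$. Since $\dot y=-2\omega\,\im z+O(|x|+|g(y)|)$, we have
$$\frac{d}{dt}|z|^2=-a_1yg(y)+\frac{a_2}{\omega}g(y)\dot y+O\big(g(y)^2+|g(y)||x|\big),$$
with constants independent of $\ve$. Choose a symmetric matrix $S$ with $SB+B^TS\le-2\,\id$, and put
$$V:=|z|^2-\frac{a_2}\omega\int_0^yg+\langle Sx,x\rangle .$$
For small $\ve$ we get $\dot V\le-a_1yg(y)+Cg(y)^2\le-a_1yg(y)/2$. By LaSalle's principle, $(z,x)\to0$ as $t\to-\infty$.

Choose $\delta>0$ such that no root of $\ell$ has real part in $(0,3\delta]$. The roots of $\ell+k$ near $\pm i\omega$ are $i\omega-k/\beta+O(k^2)$ and its conjugate, and they have negative real part. For small $\ve$, therefore, no root of $\ell+k$ has real part in $[0,3\delta]$. By the unstable manifold theorem, $y,\dots,y^{(n)}$ are $O(e^{2\delta t})$ as $t\to-\infty$. We also take $\ve$ so small that
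\begin{equation}\label{gain}
k<\inf_{\xi\in\R}|\ell(\delta+i\xi)| .
\end{equation}
\textbf{Step 2.} Choose $\xi\in\R$ and $\sigma>0$ with $|\kappa+\beta(\sigma+i\xi)|<\rho_1$. Let $u$ be smooth, with $u(t)=0$ for $t\le1$ and $u(t)=\sigma t^{1+i\xi/\sigma}$ for $t\ge2$. Define
$$y_*:=2\re(ue^{i\omega t}),\qquad p:=\ell(D)y_*+g(y_*).$$
As $t\to+\infty$ we have $p=2\re(\beta\dot ue^{i\omega t})+g(y_*)+O(1/t)$, so $p$ is bounded. The mean of $pe^{-i\omega t}$ over $[t,t+2\pi/\omega]$ equals $(\kappa+\beta(\sigma+i\xi))t^{i\xi/\sigma}+o(1)$. Hence $\rho(p)<\rho_1$. \\[5pt]
\textbf{Step 3.} Suppose that $y$ is a bounded solution for this $p$. By Step 1, the function $w:=e^{-\delta t}(y-y_*)$ belongs to $H^n(\R)$. It satisfies $|\ell(D+\delta)w|\le k|w|$. Plancherel's theorem and \eqref{gain} give $w=0$. This is impossible, because $y_*$ is unbounded. \hfill$\square$

\section{Undamped oscillators without bounded solutions}

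In this section we consider the equation
\begin{equation}\label{osc}
\ddot y+f(y)=p(t).
\end{equation}

\begin{theorem}\label{th-no}
Let $f_*\in C^\infty(\R)$ satisfy $f_*(0)=0$ and $f_*'>0$. Let $\ve>0$, and let $\eta:\R\to(0,+\infty)$ be continuous. Then there are $f,p\in C^\infty(\R)$ with $|f-f_*|\le\eta$ and $|p|\le\ve$ such that every solution of \eqref{osc} is unbounded on $[0,+\infty)$.
\end{theorem}

The idea is to choose $f$ so that every large action lies in an isochronous annulus for one of two constant forcings. In such an annulus a small forcing can imitate a Hamiltonian flow, while elsewhere it hardly changes the action. A slow change of the constant forcing passes from one family of annuli to the other.

\subsection{Construction of the restoring force}

Given $c_0>0$, we call a continuous $f$ a {\em well} if, for each $|c|\le c_0$, the function $f-c$ has exactly one zero, is negative to the left and positive to the right of it, and stays away from zero at infinity. Put $v=\dot y$ and
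$$H_c(y,v):=\frac{v^2}2+\int_0^yf-cy .$$
Apart from the minimum, the level sets of $H_c$ are closed curves. Let $I_c(y,v)$ be the area enclosed by the level curve through $(y,v)$, divided by $2\pi$. We denote by $T_c$ the period and by $l_c<r_c$ the turning points. They will be regarded as functions either of the action $I$ or of the energy $E:=H_c-\min H_c$, where $dE/dI=2\pi/T_c$. The subscripts $\pm$ stand for $c=\pm c_0$.

For equal actions one has
\begin{equation}\label{order}
l_-(I)<l_+(I),\qquad r_-(I)<r_+(I).
\end{equation}
Indeed, write the two discs as $\{v^2\le U_\pm(y)\}$. Then $U_+-U_-$ is strictly increasing. If one of the inequalities failed, one disc would be strictly contained in the other, although their areas are equal.

Let $\mathcal R\varphi(E):=\int_0^E\varphi(e)(E-e)^{-1/2}de$ be the Abel transform. For smooth $f$, and with primes denoting derivatives in $E$, we have
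\begin{equation}\label{abel}
T_c=\sqrt2\,\mathcal R(r_c-l_c)',\qquad \oint y\,dt=\tfrac1{\sqrt2}\,\mathcal R(r_c^2-l_c^2)',\qquad \mathcal R^2\varphi(E)=\pi\int_0^E\varphi .
\end{equation}

\begin{remark}\label{re-an}
$(a)$ A locally integrable $\varphi$ is analytic near $E_0>0$ if and only if $\mathcal R\varphi$ is. For the direct implication, split the integral at a point $E_1$ slightly below $E_0$ and substitute $e=E_1+s(E-E_1)$ in the second part. The converse follows from the last identity in \eqref{abel}. \\[2pt]
$(b)$ If $\varphi$ is nowhere analytic on an interval and $\psi$ is arbitrary, then $\psi+t\varphi$ is nowhere analytic there for all but countably many $t$. Indeed, each subinterval with rational ends excludes at most one $t$.
\end{remark}

A {\em plateau} of $T_c$ is a maximal open interval of actions on which $T_c$ is constant.

\begin{proposition}\label{pr-f}
Let $f_*$, $\ve$, $\eta$ be as in Theorem \ref{th-no}, and let $a>0$. There are $c_0\in(0,\ve/2]$ and a smooth well $f$ with $|f-f_*|\le\eta$ such that:
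\begin{enumerate}
\item[(i)] every $I\ge a$ belongs to a plateau of $T_+$ or of $T_-$;
\item[(ii)] for each sign, the plateaus of $T_\pm$ which meet $[a,+\infty)$ are relatively compact in $(0,+\infty)$, and the periods on any two of them have irrational ratio;
\item[(iii)] $f$ is nowhere analytic.
\end{enumerate}
\end{proposition}
\noindent\textbf{Proof. Step 1.} Put $a_0:=a/2$. Choose first $r>0$ and then $c_0$ small, with $|f_*|\ge3c_0$ outside $(-r,r)$, and decrease $\eta$ so that $\eta\le c_0$. With such choices, every continuous $f$ which is strictly increasing on $[-r,r]$ and satisfies $|f-f_*|\le\eta$ is a well with $[-r,r]\subset(l_\pm(a_0),r_\pm(a_0))$. Let $f_0$ be a smooth, nowhere analytic function of this kind with $|f_0-f_*|\le\eta/2$.

We shall construct smooth wells $f_k$ and numbers $a_k$. For $f_k$ put $Z_k:=[l_-(a_k),r_+(a_k)]$. We require that $f_k$ be nowhere analytic on $Z_k$ and that, for $k\ge1$, both periods $T_\pm$ be constant near $a_k$. Moreover we require
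$$f_{k+1}=f_k\ \text{ near }Z_k,\qquad |f_{k+1}-f_k|\le2^{-k-2}\eta .$$
By \eqref{order}, the periods $T_\pm(I)$ for $I\le a_k$ will not change after stage $k$.

Suppose that $f_k$ and $a_k$ are given. Let $s_k$ be the supremum of those $s\in(0,a/2]$ for which
\begin{equation}\label{delay}
l_+(a_k+s)>l_-(a_k),\qquad r_-(a_k+s)<r_+(a_k).
\end{equation}
It is positive by \eqref{order}. Put $a_{k+1}:=a_k+s_k/2$. We shall adjust $T_+$ by changing $f_k$ to the right of $Z_k$, and $T_-$ by changing $f_k$ to the left of $Z_k$. By \eqref{delay}, these two adjustments do not interfere on the range of actions under consideration. \\[5pt]
\textbf{Step 2.} Let $\delta:=(a_{k+1}-a_k)/N$ with $N$ large. For $j=0,\dots,N$, we call
$$a_k+\delta\,[j-\tfrac7{12},j+\tfrac1{12}]\qquad\text{and}\qquad a_k+\delta\,[j-\tfrac1{12},j+\tfrac7{12}]$$
the $j$-th {\em steps} for the signs $+$ and $-$, respectively. The intervals between consecutive steps of one sign are called {\em risers}. The interiors of the steps cover $[a_k,a_{k+1}]$, and $a_{k+1}$ is interior to both last steps.

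Choose smooth functions $\tilde T_\pm(I)$ which agree with $T_\pm$ up to the end of the $0$-th step and are constant on each of the other steps. We take the new constants pairwise incommensurable, and incommensurable with all constants chosen earlier. This can be done with $\tilde T_\pm-T_\pm=O(\delta)$ and $\tilde T_\pm'=O(1)$ on bounded intervals. If $k\ge1$ and $N$ is large, then $\tilde T_\pm$ is constant on the $0$-th step as well.

We describe the adjustment for the sign $+$. For the other sign one moves the left branch in the same way. Express $\tilde T_+$ as a function of energy by means of $dE/dI=2\pi/\tilde T_+$. Let $\Theta(E)$ be the new period minus the old one at energy $E$. Then $\Theta$ vanishes up to the end of the $0$-th step, and $\Theta=O(\delta)$, $\Theta'=O(1)$ on bounded intervals. Put
$$u:=\frac1{\pi\sqrt2}\mathcal R\Theta,\qquad\text{so that}\qquad\sqrt2\,\mathcal Ru'=\Theta .$$
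Split the integral $\mathcal R\Theta'$ at $E-\delta$ and integrate by parts below this point. This gives $|u|+|u'|=O(\sqrt\delta)$ on bounded intervals.

Fix a cut-off function $\chi$, independent of $N$, which equals $1$ up to the old energy of the action $a_k+s_k$. Replace the branch $r_+(E)$ by $\tilde r:=r_++\chi u$. In other words, to the right of $Z_k$ define
$$f_{k+1}(\tilde r(E)):=c_0+1/\tilde r'(E).$$
For large $N$ this is a smooth change of $f_k$ of size $O(\sqrt\delta)$, supported in a fixed compact set. The left turning points of the orbits of $H_+$ in question lie in $Z_k$ by \eqref{delay}. Hence, by \eqref{abel}, the new period equals $\tilde T_+$ on all steps and risers. \\[5pt]
\textbf{Step 3.} We now replace $\Theta$ by $\Theta+t\varphi$, where $\varphi$ is smooth, vanishes outside the energy intervals of the risers, and is nowhere analytic on them. For small $t$ the steps move only slightly in the variable $I$, so their covering properties persist. By Remark \ref{re-an} we can choose $t$ so that both the new period and $\tilde r$ are nowhere analytic on the risers.

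On a step where the period is constant, $\tilde r-l_+$ is analytic by \eqref{abel} and Remark \ref{re-an}. The branch $l_+$ is nowhere analytic there, because it takes values in $Z_k$. Hence $\tilde r$ is nowhere analytic there too. On the $0$-th step of stage $k=0$ the function $f_0$ is unchanged. Thus $f_{k+1}$ is nowhere analytic on $Z_{k+1}$, and the induction is complete. \\[5pt]
\textbf{Step 4.} The functions $f_k$ converge uniformly to a continuous well $f$. If $(a_k)$ had a finite limit, then \eqref{order} for $f$ at this limit, together with the continuous dependence of turning points on the well and on the action, would give $\liminf s_k>0$. This is absurd. Hence $a_k\to\infty$, the intervals $Z_k$ exhaust $\R$, and $f$ is smooth and satisfies (iii). Since $a_1\le a$, the steps give (i). The periods are not constant on any subinterval of a riser, so the choice of constants gives (ii). \hfill$\square$

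\subsection{Control on a plateau}

Let $a$, $c_0$, $f$ be as in Proposition \ref{pr-f}. In this subsection we fix $c=\pm c_0$ and a plateau $J$ of $T_c$ which meets $[a,+\infty)$, and we write $I=I_c$. Let $T$ be the period on $J$, let $\phi_t$ be the flow of $H_c$, and put $\A:=\{I\in J\}$. Then $\phi_T=\id$ on $\A$.

We use action--angle variables $(\theta,I)$ with $\theta=0$ at the right turning point. Then
$$y=\sum_{k\in\mathbb Z}y_k(I)e^{ik\theta},\qquad y_k=y_{-k}\in\R .$$
Moreover $y_1>0$, because $y$ decreases for $0<\theta<\pi$. The Poisson bracket satisfies
\begin{equation}\label{br}
\{\varphi e^{ik\theta},\psi e^{ij\theta}\}=i(k\varphi\psi'-j\varphi'\psi)e^{i(k+j)\theta}
\end{equation}
for functions $\varphi,\psi$ of $I$. Let $\mathcal L$ be the closure in $C^\infty(\A,\C)$ of the Lie algebra generated by the functions $y\circ\phi_s$, $0\le s\le T$. Finally, put $O:=\{I\in J \ | \ y_0''(I)\ne0\}$.

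\begin{lemma}\label{le-lie}
The set $O$ is dense in $J$. If $O_1$ is a component of $O$, then $\mathcal L$ contains every $K\in C_c^\infty(\{I\in O_1\})$ with zero integral.
\end{lemma}
\noindent\textbf{Proof.} On $J$ the energy is an affine function of $I$. If $y_0$ were affine on a subinterval, then $r_c-l_c$ and $r_c^2-l_c^2$ would be analytic there, by \eqref{abel} and Remark \ref{re-an}. So would $r_c$, contrary to Proposition \ref{pr-f} (iii). Hence $O$ is dense.

Put $\mathcal L_k:=\{\varphi(I) \ | \ \varphi e^{ik\theta}\in\mathcal L\}$. Integration in $s$ shows that $y_k\in\mathcal L_k$. Let $\mathcal B$ be the closed unital algebra generated by the derivatives of the elements of $\mathcal L_0$. By \eqref{br}, each $\mathcal L_k$ with $k\ne0$ is a module over $\mathcal B$. For $b\in\mathcal B$, the bracket of $by_ke^{ik\theta}$ and $y_ke^{-ik\theta}$ shows that $(by_k^2)'\in\mathcal L_0$. Since $v=(2\pi/T)\partial_\theta y$, we have
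$$2\sum_{k\ge1}k^2y_k^2=\frac1{2\pi}\int_0^{2\pi}(\partial_\theta y)^2d\theta=\frac{T}{2\pi}I .$$
Therefore $(Ib)'\in\mathcal L_0$, and the operator $Sb:=(Ib)''$ maps $\mathcal B$ into itself. It follows that
$$\Gamma(b_1,b_2):=\tfrac12\big(S(b_1b_2)-b_1Sb_2-b_2Sb_1\big)=Ib_1'b_2'$$
belongs to $\mathcal B$ whenever $b_1$ and $b_2$ do. Taking $b:=y_0'$, we find in $\mathcal B$ the functions
$$\mu:=\Gamma(b,b)=Ib'^2,\qquad \nu:=\tfrac13\big(2\mu Sb-\Gamma(b,\mu)\big)=Ib'^3 .$$
On $O$ we have $I=\mu^3/\nu^2$, and $\nu=0$ on $J\setminus O$. Thus any $\psi\in C_c^\infty(O)$ equals $\psi(\mu^3/\nu^2)\zeta(\nu)$, where $\zeta$ is smooth, vanishes near $0$ and equals $1$ on $\nu(\supp\psi)$. This is a smooth function of $(\mu,\nu)$, so $\psi\in\mathcal B$ by polynomial approximation. As $y_1>0$, we get $C_c^\infty(O)\subset\mathcal L_{\pm1}$.

Let $\chi\in C_c^\infty(O)$ equal $1$ near $\supp\psi$. By \eqref{br},
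$$\{\psi e^{ik\theta},I\chi e^{i\theta}\}-\{I\psi e^{ik\theta},\chi e^{i\theta}\}=i(k+1)\psi e^{i(k+1)\theta},\qquad \{\psi e^{-i\theta},\chi e^{i\theta}\}=-i\psi' .$$
By induction and conjugation, $C_c^\infty(O)\subset\mathcal L_k$ for all $k\ne0$. Moreover, $\mathcal L_0$ contains the derivatives of all functions in $C_c^\infty(O)$. The zeroth Fourier coefficient of $K$ is such a derivative, so the Fourier series of $K$ shows that $K\in\mathcal L$. \hfill$\square$ \\

Let $\sigma_b(y,v):=(y,v+b)$. A {\em word} is a finite composition of maps $\phi_s$, $s\ge0$, and $\sigma_b$, $b\in\R$. It is {\em admissible} at a point of $\A$ if each of its translations moves the current point along a segment contained in $\A$. We denote by $X_K$ the Hamiltonian vector field of $K$.

\begin{lemma}\label{le-word}
Let $K\in C_c^\infty(\A,\R)$ have zero integral, let $h$ be the time-one map of $X_K$, and let $Q\subset\A$ be compact. Then $h|_Q$ is a uniform limit of words admissible on $Q$.
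\end{lemma}
\noindent\textbf{Proof.} We say that a Hamiltonian $L$ is {\em accessible} on a compact set if, for each $\gamma>0$ and all small $\delta>0$, there is a word $W_\delta$, admissible on that set, which satisfies there
$$|W_\delta-\id-\delta X_L|\le\gamma\delta .$$
If finitely many Hamiltonians are accessible on a compact neighborhood of a set, then their sum is accessible on the set, by composition of words.

The flow of $y\circ\phi_s$ at a small time $b$ of either sign is the word $\phi_{T-s}\sigma_{-b}\phi_s$. For an iterated bracket $L$ of length $j$, the usual iterated commutator of such flows with times $\pm\tau$ equals $\id+\tau^jX_L+O(\tau^{j+1})$ on compact sets. Taking sums and limits, we see that every real element of $\mathcal L$ is accessible on every compact subset of $\A$.

Choose compact annuli $Q_1,Q_2\subset\A$, bounded by level curves of $I$, such that $Q\cup\supp K\subset\mathrm{int}\,Q_1$ and $Q_1\subset\mathrm{int}\,Q_2$. For each $x\in Q_1$ the function $b\mapsto I(\sigma_bx)$ is not constant on any interval. Hence $I(\sigma_bx)\in O$ for some arbitrarily small $b$. We can therefore cover $Q_1$ by finitely many open discs $U_i$ with connected union, such that $I(\sigma_{b_i}U_i)$ lies in one component of $O$ and $\sigma_bQ_2\subset\A$ for $|b|\le|b_i|$. Since the union is connected, we can write $K=\sum K_i$, where $K_i\in C_c^\infty(U_i)$ has zero integral.

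By Lemma \ref{le-lie}, $K_i\circ\sigma_{-b_i}\in\mathcal L$. Conjugating the corresponding words by $\sigma_{b_i}$, we find that $K_i$ is accessible on $Q_2$. Hence $K$ is accessible on $Q_1$. By Gronwall's inequality, for small $\gamma$ and large $N$ the iterates of $W_{1/N}$ follow the flow of $X_K$ from $Q$, remain in $Q_1$, and end within $O(\gamma+1/N)$ of $h$. \hfill$\square$ \\

A {\em forced map} is the evolution map of \eqref{osc} in the $(y,v)$-plane over a compact time interval, for a piecewise continuous $p$ with $|p|\le\ve$. Solutions are global, because $\dot H_0=pv$. Forced maps are symplectic diffeomorphisms of $\R^2$, and a composition of forced maps is forced. Fix $R>a$ and put
$$\hat I_c:=\min\{R,\max\{a,I_c\}\}.$$

\begin{remark}\label{re-jor}
Suppose that a forced map $\Phi$ sends the curve $\{I_c=\alpha\}$ into $\{|I_{c'}-\alpha|\le\gamma\}$, where $|c|,|c'|\le c_0$ and $\gamma<\alpha/2$. The image curve encloses the area $2\pi\alpha$, which exceeds the area of this annulus, so it surrounds the inner disc. Hence $I_{c'}\circ\Phi\le\alpha+\gamma$ on $\{I_c\le\alpha\}$ and $I_{c'}\circ\Phi\ge\alpha-\gamma$ on $\{I_c\ge\alpha\}$.
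\end{remark}

\begin{lemma}\label{le-real}
Let $K$ and $h$ be as in Lemma \ref{le-word}, with $h=\id$ outside $\A$. For every $\gamma>0$ there is a forced map $\Phi$ such that $|\hat I_c\circ\Phi-\hat I_c\circ h|\le\gamma$ on $\R^2$.
\end{lemma}
\noindent\textbf{Proof. Step 1.} For $b\in\R$ and large $k$, let $F_k$ be the forced map over $[0,T]$ with $p=c+(\ve/2)\,\mathrm{sgn}\,b$ on $[0,2|b|/(k\ve)]$ and $p=c$ afterwards. Uniformly on compact sets,
\begin{equation}\label{kick}
F_k=\phi_T\circ\big(\sigma_{b/k}+O(k^{-2})\big).
\end{equation}
Since $\phi_T=\id$ on $\A$, the $k$-th iterate $F_k^k$ converges to $\sigma_b$, uniformly on compact sets where $\sigma_b$ is admissible. \\[5pt]
\textbf{Step 2.} Put
$$\mathcal N:=\{I\in[a,R] \ | \ T/T_c(I)\notin\Q\},\qquad \Lambda(I):=|\mathcal N\cap[0,I]| .$$
On any subinterval of $[a,R]\setminus J$, either $T_c$ is constant and Proposition \ref{pr-f} (ii) applies, or $T_c'\neq0$ somewhere. In both cases $\mathcal N$ meets the subinterval in a set of positive measure. Thus $\Lambda$ is constant on $J$ and strictly increasing on each component of $[a,R]\setminus J$. We claim that
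\begin{equation}\label{aver}
\Lambda\circ I\circ F_k^k-\Lambda\circ I\to0\quad\text{uniformly on }\R^2 .
\end{equation}

The function $\partial_vI=\partial_\theta y$ has zero mean in $\theta$. Hence the continuous, uniformly bounded functions
$$e_N(I):=\max_\theta\Big|\frac1N\sum_{j<N}\partial_vI\Big(\theta+\frac{2\pi jT}{T_c(I)},I\Big)\Big|,\qquad I\in[a,R],$$
tend to zero at every point of $\mathcal N$ as $N\to\infty$. Given $\delta>0$, we can therefore choose $N$ and a smooth $\chi$, with $0\le\chi\le1$, supported in $(a,R)\cap\{e_N<\delta\}$ and satisfying $\|\chi-1_{\mathcal N}\|_{L^1}<\delta$. Put $\tilde\Lambda(I):=\int_0^I\chi$, so that $|\tilde\Lambda-\Lambda|\le\delta$.

By \eqref{kick}, any $N$ consecutive applications of $F_k$ change $\tilde\Lambda\circ I$ by at most $N|b|\delta/k+O(k^{-2})$. This holds uniformly on $\R^2$: by the energy estimate, points whose action is outside a neighborhood of $[a,R]$ do not reach $\supp\chi$ in $N$ applications when $k$ is large. Summing over blocks of length $N$, we see that $F_k^k$ changes $\tilde\Lambda\circ I$ by at most $|b|\delta+O(1/k)$. Since $\delta$ is arbitrary, \eqref{aver} follows. \\[5pt]
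\textbf{Step 3.} Write $J=(\alpha_1,\alpha_2)$. Let $\delta>0$ be so small that $\supp K$ lies in the interior of $Q:=\{\alpha_1+\delta\le I\le\alpha_2-\delta\}$. Take a word close to $h$ on $Q$, as in Lemma \ref{le-word}, and replace each of its translations by the corresponding $F_k^k$. For large $k$ we obtain a forced map $\Phi$ with $|I\circ\Phi-I\circ h|\le\delta$ on $Q$. By \eqref{aver}, the difference $\Lambda\circ I\circ\Phi-\Lambda\circ I$ is as small as we wish on $\R^2$.

If $I(x)<\alpha_1+\delta$, then $h(x)=x$, and $I(\Phi x)\le\alpha_1+2\delta$ by Remark \ref{re-jor}. Replace each of the numbers $I(x)$, $I(\Phi x)$ by its minimum with $\alpha_1$. This changes it by at most $2\delta$ and does not change the value of $\Lambda$. On $[0,\alpha_1]$ the truncated action is a uniformly continuous function of $\Lambda$. Hence $|\hat I_c(\Phi x)-\hat I_c(x)|\le3\delta$ for all such $x$, if $k$ is large. The case $I(x)>\alpha_2-\delta$ is symmetric. It remains to take $3\delta\le\gamma$. \hfill$\square$

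\subsection{Proof of Theorem \ref{th-no}}
\textbf{Step 1.} The solution of $\ddot y+f_*(y)=\ve$ which starts at the origin of the phase plane is away from the origin at some time $t_*>0$. After decreasing $\eta$, we can find a closed disc $B$ centered at the origin such that, for every smooth $f$ with $|f-f_*|\le\eta$, the forced map $P$ given by $p=\ve$ on $[0,t_*]$ satisfies $P(B)\cap B=\emptyset$. Choose $a>0$ small and decrease $\eta$ once more, so that $\{I_0\le3a\}\subset B$ for all wells $f$ with $|f-f_*|\le\eta$. Here $I_0$ is the action for $c=0$. Now fix $c_0$ and $f$ by Proposition \ref{pr-f}. Let $R_0>3a$ and put $R:=R_0+2$. \\[5pt]
\textbf{Step 2.} Let $c,c'\in[-c_0,c_0]$, and let $p$ pass linearly from $c$ to $c'$ in time $1/\delta$. By the adiabatic theorem for one degree of freedom \cite[\S52]{Ar}, the resulting map satisfies $I_{c'}\circ\Phi-I_c=O(\delta)$ uniformly on $\{a\le I_c\le R\}$. In view of Remark \ref{re-jor}, for each $\gamma>0$ we obtain a forced map with
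\begin{equation}\label{adia}
|\hat I_{c'}\circ\Phi-\hat I_c|\le\gamma\quad\text{on }\R^2 .
\end{equation}
\textbf{Step 3.} We call a map {\em elementary} if it is the time-one map of a Hamiltonian with zero integral and compact support in $\{I_0\in J\cap(a,R)\}$, where $J$ is a plateau of $T_+$ or of $T_-$. Let $h_1,\dots,h_N$ be elementary, with Hamiltonians $K_j$. We claim that for every small $\gamma>0$ there are forced maps $\Phi_1,\dots,\Phi_N$ such that
\begin{equation}\label{imit}
|\hat I_0\circ\Phi_j\cdots\Phi_1-\hat I_0\circ h_j\cdots h_1|\le3j\gamma\quad\text{on }\R^2,\qquad 1\le j\le N .
\end{equation}

Suppose that $\Phi_1,\dots,\Phi_{j-1}$ have been found, and let $h_j$ correspond to a plateau $J$ of $T_c$. Let $\Phi'$ be the map \eqref{adia} for the passage from $0$ to $c$, and put
$$\tau:=\Phi'\Phi_{j-1}\cdots\Phi_1(h_{j-1}\cdots h_1)^{-1}.$$
This is a symplectic diffeomorphism with $|\hat I_c\circ\tau-\hat I_0|\le(3j-2)\gamma$. If $\gamma$ is small, depending only on $N$ and on the supports of $K_1,\dots,K_N$, then $K_j\circ\tau^{-1}$ has compact support in $\{I_c\in J\}$. Its integral is zero and its time-one map is $\tau h_j\tau^{-1}$. Lemma \ref{le-real} gives a forced map $\Phi''$ with
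$$|\hat I_c\circ\Phi''\tau-\hat I_c\circ\tau h_j|\le\gamma,\qquad\text{hence}\qquad|\hat I_c\circ\Phi''\tau-\hat I_0\circ h_j|\le(3j-1)\gamma .$$
Let $\Phi'''$ be the map \eqref{adia} for the passage from $c$ back to $0$. Then $\Phi_j:=\Phi'''\Phi''\Phi'$ satisfies \eqref{imit}. \\[5pt]
\textbf{Step 4.} Within an annulus $\{I_0\in J\cap(a,R)\}$, an elementary map can move a given point to any prescribed action. Indeed, take a Hamiltonian which is a multiple of the angle near a radial segment, and correct its integral away from that segment. By Proposition \ref{pr-f} (i), every point of the compact set $\Omega:=\{2a\le I_0\le R_0\}$ is thus carried into $\{I_0>R_0+1\}$ by a product of elementary maps. By continuity and compactness, finitely many products $G_1,\dots,G_q$ suffice for all points of $\Omega$.

Apply Step 3, with $3N\gamma<\min\{a,1\}$, to the elementary factors of the sequence $G_1,G_1^{-1},\dots,G_q,G_q^{-1}$. We obtain a forcing $p_1$ on a compact interval with two properties:
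\begin{itemize}
\item every solution which starts in $\Omega$ reaches $\{I_0>R_0\}$ at some time;
\item every solution which starts in $\{I_0\le2a\}$ ends in $\{I_0\le3a\}$.
\end{itemize}
Now apply $p_1$, then the forcing which defines $P$, and then $p_1$ again. A solution which starts in $\{I_0\le2a\}$ has $I_0>3a$ after the second of these three parts. It is then either outside $\{I_0\le R_0\}$ or in $\Omega$. Hence {\em every} solution which starts in $\{I_0\le R_0\}$ leaves this set at some time. \\[5pt]
\textbf{Step 5.} Since $\{I_0\le R_0\}$ is compact, the last property persists under $L^1$-small changes of the forcing. We may thus assume that the forcing is smooth, bounded by $\ve$, and zero near the ends of its interval. Concatenate such forcings on $[0,+\infty)$ for a sequence $R_0\to\infty$, and put $p=0$ for $t\le0$.

If a solution $y$ were bounded on $[0,+\infty)$, then $\ddot y$ and hence $\dot y$ would be bounded there. The solution would stay in $\{I_0\le R_0\}$ for some $R_0$ of the sequence, contrary to Step 4. \hfill$\square$

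\section{Applications}

\subsection{Criterion with the Landesman--Lazer condition}

\begin{theorem}\label{th-cr1}
Assume $(A)$ with $\omega=0$.
\begin{enumerate}
\item[(i)] Suppose that $m$ is odd, or that $m$ is even and $(-1)^{m/2}\beta\kappa>0$. Then \eqref{LL} implies that \eqref{eq} has a bounded solution. If all values of $g$ lie strictly between $g_-$ and $g_+$, then \eqref{LL} is also necessary.
\item[(ii)] The sign restriction in {\em (i)} cannot be removed. For all $\kappa,\ve>0$ there are smooth $g$ and $p$, with $g_\pm=\pm\kappa$, $|g|<\kappa$ and $|p|\le\ve$, such that every solution of \eqref{nofr} is unbounded.
\end{enumerate}
\end{theorem}
\noindent\textbf{Proof.} In case (i) the set $\Sigma$ is either the imaginary axis or the real half-line opposite to $\kappa$. Hence $d=|\kappa|$ and Theorem \ref{th-ex} applies. Conversely, if $y$ is a bounded solution, then $\ell(D)y$ has a bounded primitive. Therefore
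$$\rho(p)\le\sup_t\Big|g(y(t))-\frac{g_++g_-}2\Big|<|\kappa| .$$
For (ii), apply Theorem \ref{th-no} with $f_*=\kappa\tanh$ and $\eta=(\kappa-|f_*|)/2$. \hfill$\square$

\subsection{Criterion with the Lazer--Leach condition}

\begin{theorem}\label{th-cr2}
Assume $(A)$ with $\omega>0$ and $m=1$. Then \eqref{eq} has a bounded solution whenever
$$\rho(p)<\frac{|g_+-g_-|}{\pi}\cdot\frac{|\re\ell'(i\omega)|}{|\ell'(i\omega)|}.$$
For $g_+\neq g_-$, the right side cannot be replaced by any larger number in either of the following cases:
\begin{enumerate}
\item[(i)] $\re\ell'(i\omega)\ne0$;
\item[(ii)] $\ell(D)=D^2+\omega^2$, where the right side is zero.
\end{enumerate}
\end{theorem}
\noindent\textbf{Proof.} Existence follows from Theorem \ref{th-ex}, and (i) from Theorem \ref{th-opt}. For (ii), apply Theorem \ref{th-no} to $f_*(y)=\omega^2y+(\pi\kappa/2)\tanh(\delta y)$, with $\delta$ so small that $f_*'>0$, and with $\eta$ tending to zero at infinity. \hfill$\square$

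\begin{example}
For $\ell(D)=D^3$, the Landesman--Lazer condition is sufficient for either sign of $\kappa$. For $\ell(D)=D^3+D^2+D+1$ we have $\omega=1$ and $\beta=-2+2i$. The exact threshold is then $|\kappa|/\sqrt2$, so the Lazer--Leach condition is not sufficient. Theorem \ref{th-no} with $f_*(y)=y+y^3$ gives a superlinear Duffing equation with a small forcing and no bounded solution.
\end{example}

\begin{remark}
These results decide whether \eqref{LL} is sufficient for every resonant equation of second order, for every zero root of odd multiplicity, and for every simple pair of imaginary roots with $\re\beta\ne0$. We do not prove that $d$ is optimal for operators of order at least three with $d=0$, or for multiple roots $\pm i\omega\ne0$. The force $f$ in Theorem \ref{th-no} is not claimed to be monotone, and $p$ is not claimed to have a mean value, so there is no conflict with \cite{SV}.
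\end{remark}

\end{document}
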